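\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\wck}{\omega_1^{\mathrm{CK}}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\leT}{\leq_T}
\newcommand{\eqT}{\equiv_T}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{statement}{Statement}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title{Pigeons jump as little as possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

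\begin{document}

\begin{abstract}
Monin and Patey proved that every set has an infinite subset of non-high degree in it or in its complement. We show that such a subset $H$ can be chosen with all its jumps as small as they can be: $H^{(\alpha)} \eqT H \oplus \emptyset^{(\alpha)}$ for all computable ordinals $\alpha$ at once, and $\Ocal^H \eqT H \oplus \Ocal$. At the same time, a prescribed set can be kept out of each of these degrees, unless it is already computable from the corresponding jump of~$\emptyset$. The same holds for homogeneous sets of computable colorings of pairs. As a consequence, every set computable from $\Ocal$ has an infinite hyperlow subset in it or in its complement.
\end{abstract}

\maketitle

\section{Introduction}

Call an infinite set $H$ a \emph{solution} to a set $A \subseteq \omega$ if $H \subseteq A$ or $H \subseteq \overline{A}$. Solutions exist by the infinite pigeonhole principle. This paper is about how much information a set $A$, of arbitrary complexity, can force into the jumps of its solutions. We prove that every set has a solution whose iterated jumps and hyperjump all have the least degree that the solution itself allows.

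\subsection{Ramsey's theorem and the pigeonhole principle}

The question comes from the reverse mathematics of Ramsey's theorem. Write $[X]^n$ for the collection of $n$-element subsets of $X$. A set $H$ is \emph{homogeneous} for a coloring $f$ of $[\omega]^n$ if $f$ takes a single value on $[H]^n$.

\begin{statement}[Ramsey's theorem]
$\rt^n_k$: ``Each $f : [\omega]^n \to k$ has an infinite homogeneous set''.
\end{statement}

Jockusch~\cite{Jockusch} found a computable coloring of triples whose infinite homogeneous sets all compute $\emptyset'$, and Seetapun~\cite{Seetapun} showed that no computable coloring of pairs has this property. Cholak, Jockusch and Slaman~\cite{CJS} reduced much of the analysis of computable colorings of pairs to that of non-computable instances of the pigeonhole principle $\rt^1_2$. Dzhafarov and Jockusch~\cite{DJ} then proved that, for every non-computable $B$, every set whatsoever has a solution which does not compute $B$.

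\subsection{The jumps of a solution}

Monin and Patey~\cite{MP19} moved this analysis one jump up. Their main theorem gives every set a solution $H$ which is not high, that is, $\emptyset'' \not\leT H'$. In~\cite{MP21}, they showed that for each $n$ and each $B \not\leT \emptyset^{(n)}$ there is a solution with $B \not\leT H^{(n)}$. They also obtained the analogous results for arithmetical and hyperarithmetical reducibility.

These theorems exclude one set from one jump, and do not locate the jumps. Upper bounds are known when $A$ is arithmetical: for $n \geq 1$, every $\Sigma^0_{n+1}$ set has a solution whose $n$th jump is below any given PA degree over $\emptyset^{(n)}$. This is due to Le Hou\'erou, Levy Patey and Mimouni~\cite{LPM}, following~\cite{CJS,MP19,MP21}. One cannot ask for low solutions, even for $\Delta^0_2$ sets, by a theorem of Downey, Hirschfeldt, Lempp and Solomon~\cite{DHLS}.

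For arbitrary $A$, the natural bound is relative to the solution. Every set $H$ satisfies $H \oplus \emptyset^{(\alpha)} \leT H^{(\alpha)}$, so the most one can ask is that these two degrees coincide. Liu~\cite{Liu} achieved this for $\alpha = 1$: every set has a \emph{generalized low} solution, that is, a solution with $H' \eqT H \oplus \emptyset'$. A generalized low set can be high, so this does not imply the theorem of~\cite{MP19}. The equality $H'' \eqT H \oplus \emptyset''$ would, since for a high set it gives $H'' \leT H'$.

\begin{question}
Does every set have a solution $H$ such that $H^{(\alpha)} \eqT H \oplus \emptyset^{(\alpha)}$ for every computable ordinal $\alpha$?
\end{question}

Our main theorem gives a positive answer, which extends to the hyperjump and is compatible with cone avoidance at all levels.

\begin{theorem}\label{thm:main}
For all sets $A$ and $B$, there is an infinite set $H \subseteq A$ or $H \subseteq \overline{A}$ such that
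\begin{itemize}
\item[(a)] $H^{(\alpha)} \eqT H \oplus \emptyset^{(\alpha)}$ for every $\alpha < \wck$;
\item[(b)] $\Ocal^H \eqT H \oplus \Ocal$;
\item[(c)] for every $\alpha < \wck$, $B \leT H^{(\alpha)}$ only if $B \leT \emptyset^{(\alpha)}$; and $B \leT \Ocal^H$ only if $B \leT \Ocal$.
\end{itemize}
\end{theorem}

The bounds in (a) and (b) are optimal. By (a), the same solution satisfies $\emptyset^{(\alpha+1)} \not\leT H^{(\alpha)}$ for every $\alpha$; the case $\alpha = 1$ is the main theorem of~\cite{MP19}. By (b), $\Ocal$ is not hyperarithmetical in $H$, so $\omega_1^H = \wck$. Thus (c) contains all the cone avoidance theorems quoted above. To our knowledge, (a) is new for each $\alpha \geq 2$, and so are (b) and cone avoidance for the hyperjump. We also show that every $A \leT \Ocal$ has a solution with $\Ocal^H \eqT \Ocal$ (Corollary~\ref{cor:hyperlow}), so the theorem of~\cite{DHLS} has no analogue for the hyperjump. Finally, (a) and (b) extend to all finite iterates of the hyperjump (Corollary~\ref{cor:iterated}).

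Relativizing Liu's theorem produces one solution for each oracle, and these cannot simply be combined, because generalized lowness does not pass to subsets. We build instead a system of finite blocks, without looking at $A$, such that \emph{every} infinite set assembled from the blocks is generalized low, and such that every $A$ has a solution assembled from them. A system can be refined any number of times, and the set $A$ appears only in the last step.

Several ingredients are borrowed. Deciding a $\Sigma^0_1$ fact by quantifying over partitions, and passing to one part of a low partition, is the method of~\cite{CJS}. Partition largeness was used in this area by Dorais~\cite{Dorais} and in~\cite{MP19}. Our systems are close to the conditions of Shelah's forcing with finite logarithmic measures~\cite{Shelah}. Recovering a construction from its outcome and the halting set is the idea of Friedberg's jump inversion theorem, whose transfinite versions are due to Macintyre~\cite{Macintyre}.

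\subsection{Back to Ramsey's theorem for pairs}

A change in the first step of the construction yields our second theorem.

\begin{theorem}\label{thm:pairs}
For every computable $f : [\omega]^2 \to k$ and every set $B$, there is an infinite $f$-homogeneous set $H$ satisfying (a), (b) and (c) of Theorem~\ref{thm:main}.
\end{theorem}

No set computing $\emptyset'$ is generalized low. Hence Theorem~\ref{thm:pairs} fails for computable colorings of triples~\cite{Jockusch}. It also fails for $\Delta^0_2$ colorings of pairs: color $x < y$ according to whether the enumeration of $\emptyset'$ below $x$ is complete at stage $y$.

Part (c) concerns one set $B$. The following stronger form is not settled here.

\begin{question}
Can (c) be obtained for countably many given sets $B$ at once, together with (a) and (b)?
\end{question}

\subsection{Definitions and notation}

We write $X \uh m$ for $X \cap [0,m)$. The letters $\sigma, \tau, \rho$ denote finite sets. When a finite set $\tau$ is part of an oracle, $\Phi^{\tau \oplus Z}(x)\halts$ means that the computation halts without querying $\tau$ above $\max \tau$. Such a computation remains valid when larger elements are added to $\tau$.

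We write $P \gg X$ if $P$ computes a total $\{0,1\}$-valued function which agrees with $\Phi_e^X(e)$ whenever the latter is $0$ or $1$. Uniformly in an index for this function, $P$ computes $X$, and selects a true statement from any finite list of $\Pi^0_1(X)$ statements containing one.

Kleene's system of notations relative to $Z$, the \emph{hyperjump} of $Z$, is denoted by $\Ocal^Z$. For $a \in \Ocal^Z$, we write $|a|$ for its ordinal, $a+1$ for its successor, and $a_0, a_1, \dots$ for its fundamental sequence if $|a|$ is a limit. The jump hierarchy is given by $J_a(X) = X$ if $|a| = 0$, by $J_{a+1}(X) = J_a(X)'$, and by $J_a(X) = \bigoplus_j J_{a_j}(X)$ at limits. When $X$ computes $Z$, the degree of $J_a(X)$ depends only on $\alpha = |a|$ and is written $X^{(\alpha)}$. Hyperarithmetical reducibility is written $\leq_h$.

\section{Main concepts}

We first list the classical results that we need, and then introduce block systems.

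\subsection{Basis and join theorems}

The two basis theorems are needed in their uniform versions.

\begin{theorem}[Low basis theorem~\cite{JS}]\label{thm:low}
From an index of a non-empty $\Pi^0_1(X)$ class $\Ccal \subseteq k^\omega$, one can compute an $e$ such that $\Phi_e^{X'} = (X \oplus Y)'$ for some $Y \in \Ccal$. In particular there is, uniformly in $X$, some $P \gg X$ with $P' \eqT X'$.
\end{theorem}

\begin{theorem}[Gandy basis theorem, see~\cite{JanS}]\label{thm:gandy}
From an index of a non-empty $\Sigma^1_1(X)$ class $\Ccal$, one can compute an $e$ such that $\Phi_e^{\Ocal^X} = \Ocal^{X \oplus Y}$ for some $Y \in \Ccal$.
\end{theorem}

The uniformity is visible in the usual proof. Using $\Ocal^X$, build a decreasing sequence of non-empty $\Sigma^1_1(X)$ classes starting from $\Ccal$. At step $n$, intersect with $\{Y : n \notin \Ocal^{X \oplus Y}\}$ if this leaves the class non-empty. Then fix one more digit of $Y$, and of a witness for each class accepted so far. The resulting $Y$ belongs to all the accepted classes and to none of the rejected ones.

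We state the two join theorems in relativized form.

\begin{theorem}[Posner and Robinson~\cite{PR}]\label{thm:pr}
If $B \not\leT X$ and $B \oplus X' \leT C$, then there is some $G \geq_T X$ with $G' \eqT B \oplus G \eqT C$.
\end{theorem}

\begin{theorem}[Slaman; Jananthan and Simpson~\cite{JanS}]\label{thm:hpr}
If $B \not\leq_h X$ and $B \leT \Ocal^X$, then there is some $G \geq_T X$ with $\Ocal^G \eqT B \oplus G \eqT \Ocal^X$.
\end{theorem}

Besides effective transfinite recursion, we use the following standard facts of hyperarithmetic theory (see Sacks~\cite{Sacks}).
\begin{itemize}
\item[(H1)] There are non-empty trees $T_e^X \subseteq \omega^{<\omega}$, uniformly computable in $e$ and $X$, such that $e \in \Ocal^X$ iff $T_e^X$ is well-founded. The set $\Ocal^X$ is $\Pi^1_1(X)$-complete, so it is not $\Sigma^1_1(X)$.
\item[(H2)] If $E \subseteq 2^\omega \times \omega$ is $\Delta^1_1(Z)$, then for some $a \in \Ocal^Z$, a single functional computes $\{n : E(H,n)\}$ from $J_a(H \oplus Z)$ for every $H$.
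\item[(H3)] There is a $\Pi^1_1(Z)$ set $\pi \subseteq \Ocal^Z$ which is linearly ordered by $<_{\Ocal^Z}$ and contains a notation for each $\alpha < \omega_1^Z$.
\end{itemize}

\subsection{Block systems}

\begin{definition}
A \emph{system} $\Scal$ consists of integers $m_0 < m_1 < \dots$, its \emph{cuts}, and for each $s$ a possibly empty family $F_s$ of non-empty subsets of $[m_s, m_{s+1})$, its \emph{blocks}. A set $X$ \emph{conforms} to $\Scal$ if $X \cap [m_s, m_{s+1}) \in F_s \cup \{\emptyset\}$ for every $s$. We let $[\Scal]$ be the class of infinite sets conforming to $\Scal$.
\end{definition}

As an oracle, $\Scal$ is the function giving $m_s$ and a canonical index of $F_s$. Conforming imposes nothing below $m_0$. For $\sigma \subseteq [0,m_0)$, let $[\sigma, \Scal] = \{H \in [\Scal] : H \uh m_0 = \sigma\}$. If $m$ is a cut, then $\Scal/m$ is the system obtained by discarding the cuts and blocks below $m$. A set $H$ \emph{follows} $\Scal$ if $H \in [\Scal/m]$ for some cut $m$. Last, $\Scal \uh X$ has the same cuts as $\Scal$, and keeps only the blocks included in $X$.

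\begin{definition}
Let $k \geq 1$. A family of finite sets is \emph{$k$-large} if each $c : \omega \to k$ is constant on one of its members. A system is \emph{large} if, for each $k$, infinitely many of its families $F_s$ are $k$-large.
\end{definition}

Being large is a $\Pi^0_2$ property of a system. The \emph{trivial system}, given by $m_s = s$ and $F_s = \{\{s\}\}$, is large, and every infinite set conforms to it.

\begin{lemma}\label{lem:partition}
Let $\Scal$ be a large system.
\begin{itemize}
\item[(a)] If the blocks of $\Scal$ are divided into finitely many classes, then one of the classes forms a large system, with the same cuts.
\item[(b)] For every $c : \omega \to k$, there is some $i < k$ such that $\Scal \uh c^{-1}(i)$ is large. In particular, every set has a solution in $[\Scal]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise, for each class $j$ there is some $k_j$ such that, for almost all $s$, the members of $F_s$ in class $j$ do not form a $k_j$-large family. The product of the witnessing colorings shows that $F_s$ is not $\prod_j k_j$-large for almost all $s$.

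(b) Classify the $c$-monochromatic blocks by their color, and put the others in an extra class. The coloring $c$ shows that the extra class is not large, so (a) provides $i$. The union of one block from each non-empty family of $\Scal \uh c^{-1}(i)$ is a member of $[\Scal]$ on which $c$ is constant.
\end{proof}

\subsection{Refinement and fusion}

\begin{definition}
A system $\Tcal$ \emph{refines} $\Scal$, written $\Tcal \leq \Scal$, if they have the same first cut, every cut of $\Tcal$ is a cut of $\Scal$, and every block of $\Tcal$ conforms to $\Scal$. We write $\Tcal \leq^* \Scal$ if $\Tcal/m \leq \Scal/m$ for some common cut $m$.
\end{definition}

Both relations are transitive, and if $\Tcal/m \leq \Scal/m$, then the same holds at every later cut of $\Tcal$. If $\Tcal \leq \Scal$, then $[\Tcal] \subseteq [\Scal]$. If $\Tcal \leq^* \Scal$, then every set following $\Tcal$ follows $\Scal$. Thus a property of all the sets following a system survives further refinements.

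\begin{lemma}[Fusion]\label{lem:fusion}
Let $\Scal_0 \geq^* \Scal_1 \geq^* \dots$ be large systems. There is a large system $\Tcal$, with cuts $n_0 < n_1 < \dots$, such that $n_j$ is a cut of $\Scal_j$ and $\Tcal/n_j \leq \Scal_j/n_j$ for every $j$. It is uniformly computable from the sequence of sets $(\Scal_0 \oplus \dots \oplus \Scal_j)'$.
\end{lemma}

\begin{proof}
Choose a common cut $n_j$ of $\Scal_0, \dots, \Scal_j$ such that $\Scal_j/n_j \leq \Scal_i/n_j$ for every $i \leq j$. Every sufficiently large cut of $\Scal_j$ has this property, which is $\Pi^0_1$ in these systems. For $j > 0$, take $n_j$ so large that $[n_{j-1}, n_j)$ includes an interval of $\Scal_{j-1}$ whose family is $j$-large. Let that family be the family of $\Tcal$ on $[n_{j-1}, n_j)$.
\end{proof}

\section{Jump control}

In this section, we refine a large system so as to control the jump of all the sets following it, then their iterated jumps, and finally their hyperjump.

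\subsection{The first jump}

The next lemma is the combinatorial core of the paper. A PA degree is used to build the system, but any set following the system reveals the choices that were made.

\begin{lemma}\label{lem:jump}
Let $\Scal$ be a large $Z$-computable system, and let $P \gg Z'$. There are a large $P$-computable system $\Tcal \leq \Scal$, with cuts $m_0 < m_1 < \dots$, and a $P$-computable sequence of finite sets $D_0, D_1, \dots$ with the following properties.
\begin{itemize}
\item[(a)] Suppose that $H \in [\Tcal/m_s]$ meets $[m_s, m_{s+1})$, and that $e \leq s$. Then $e \in (H \oplus Z)'$ iff $(H \uh m_s, e) \in D_s$, and in this case $\Phi_e^{(H \uh m_{s+1}) \oplus Z}(e)\halts$.
\item[(b)] $(H \oplus Z)' \leT H \oplus Z'$ for every $H$ following $\Tcal$.
\end{itemize}
Indices for $\Tcal$ and $(D_s)$ can be found uniformly. In particular, $(H \oplus Z)'$ is computable from $H \oplus P$ uniformly in a cut $m$ such that $H \in [\Tcal/m]$.
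\end{lemma}

\begin{proof}
A \emph{lowness index} of a set $X$ is an index computing $(X \oplus Z)'$ from $Z'$. At the beginning of stage $s$, we have a cut $m_s$ of $\Scal$ and a set $X_s$, given with a lowness index, such that $\Scal \uh X_s$ is large. We start from the first cut of $\Scal$ and $X_0 = \omega$.

\smallskip\noindent\emph{Stage $s$.}
Let $Q_s$ be the finite set of pairs $(\sigma, e)$ with $\sigma \subseteq [0, m_s)$ and $e \leq s$. For $D \subseteq Q_s$, let $U_D$ be the $Z$-c.e.\ family of all non-empty finite sets $\rho \subseteq [m_s, \infty)$ which conform to $\Scal$ and satisfy
$$
\Phi_e^{(\sigma \cup \rho) \oplus Z}(e)\halts \quad \text{for every } (\sigma, e) \in D.
$$
We update a set $X$, initially $X_s$, and a collection $\Kcal$ of subsets of $Q_s$, initially empty. Throughout, $X$ has a known lowness index, $\Scal \uh X$ is large, and
\begin{equation}\tag{$*$}\label{eq:killed}
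\text{if } D \in \Kcal, \text{ then no member of } U_D \text{ is a subset of } X.
\end{equation}
Since $X$ includes blocks of $\Scal$ above $m_s$, it follows that $\emptyset \notin \Kcal$. Let $D$ be the first subset of $Q_s$ of greatest cardinality among those not in $\Kcal$. Ask whether $\{\rho \in U_D : \rho \subseteq X\}$ is $(s+1)$-large. By compactness, this question is $\Sigma^0_1(X \oplus Z)$, so $Z'$ answers it.

Suppose the answer is no. The colorings $c : \omega \to s+1$ witnessing this form a non-empty $\Pi^0_1(X \oplus Z)$ class. Theorem~\ref{thm:low} provides such a $c$, with a lowness index of $c \oplus X$. By Lemma~\ref{lem:partition}, the system $\Scal \uh (X \cap c^{-1}(i))$ is large for some $i$. For each $i$, this statement is $\Pi^0_2(c \oplus X \oplus Z)$, hence $\Pi^0_1(Z')$, so $P$ selects a suitable $i$. Replace $X$ by $X \cap c^{-1}(i)$, add $D$ to $\Kcal$, and repeat with the new $X$ and $\Kcal$. The three invariants are preserved.

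As $\Kcal$ grows at each repetition, the answer is eventually yes. By compactness, $Z'$ then finds the least cut $m_{s+1} > m_s$ of $\Scal$ such that
$$
F_s = \{ \rho \in U_D : \rho \subseteq X \cap [m_s, m_{s+1}) \}
$$
is $(s+1)$-large. Set $D_s = D$ and $X_{s+1} = X$. This ends the stage.

\smallskip\noindent\emph{Verification.}
The system $\Tcal$ with cuts $m_s$ and families $F_s$ is large, $P$-computable, and refines $\Scal$. The sets $X_s$ decrease, so every block of $\Tcal/m_s$ is a subset of $X_{s+1}$.

(a) Let $\sigma = H \uh m_s$ and $\rho = H \cap [m_s, m_{s+1})$. Then $\rho \in F_s \subseteq U_{D_s}$. If $(\sigma, e) \in D_s$, then $\Phi_e^{(\sigma \cup \rho) \oplus Z}(e)\halts$, so $e \in (H \oplus Z)'$. Conversely, suppose that $e \in (H \oplus Z)'$. For $t$ large enough, the set $\rho' = H \cap [m_s, m_t)$ satisfies $\Phi_e^{(\sigma \cup \rho') \oplus Z}(e)\halts$. It conforms to $\Scal$, and has $\rho$ as an initial segment. Hence $\rho' \in U_{D_s \cup \{(\sigma, e)\}}$. Since $\rho' \subseteq X_{s+1}$, it follows from~\eqref{eq:killed} that $D_s \cup \{(\sigma, e)\}$ is not in $\Kcal$ at the end of stage $s$. By the maximality of $D_s$, we get $(\sigma, e) \in D_s$.

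(b) Say $H \in [\Tcal/m_r]$. The construction is $Z'$-computable, except for the selection of the colors~$i$. Let $s \geq r$, and let $y$ be the least element of $H$ with $y \geq m_s$. Then $y \in X_{s+1}$, so each time a coloring $c$ is used at stage $s$, the selected color is $c(y)$. Therefore, given $m_r$ and the lowness index of $X_r$, the oracle $H \oplus Z'$ can reproduce the construction from stage $r$ on. To decide whether $e \in (H \oplus Z)'$, it finds some $s \geq \max(r,e)$ such that $H$ meets $[m_s, m_{s+1})$, and applies (a). The same search proves the last sentence of the lemma.
\end{proof}

\subsection{Iterated jumps}

The output of Lemma~\ref{lem:jump} is again a large system. If $P$ is low over $Z'$, the lemma can be applied to this system at the cost of exactly one more jump.

\begin{lemma}\label{lem:tower}
Let $\Scal$ be a large $Z$-computable system. There are sets $Z_a$ and large systems $\Scal_a$, for $a \in \Ocal^Z$, with the following properties.
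\begin{itemize}
\item[(a)] Uniformly in $a$, the set $Z_a$ computes $J_a(Z)$ and $\Scal_a$, and $Z_a' \leT J_{a+1}(Z)$. If $|a|$ is zero or a limit, then $Z_a = J_a(Z)$.
\item[(b)] $\Scal_a \leq^* \Scal$, and $\Scal_a \leq^* \Scal_b$ whenever $b <_{\Ocal^Z} a$.
\item[(c)] $J_a(H \oplus Z) \leT H \oplus Z_a$ for $H \in [\Scal_a/m]$, by a reduction whose index depends only on $a$ and the cut $m$, and is found uniformly in them.
\item[(d)] If $H$ follows $\Scal_a$, then $(H \oplus Z)^{(\alpha)} \eqT H \oplus Z^{(\alpha)}$ for every $\alpha \leq |a|$.
\end{itemize}
\end{lemma}

\begin{proof}
We define the objects, and the indices in (a) and (c), by effective transfinite recursion. For $|a| = 0$, let $Z_a = Z$ and $\Scal_a = \Scal$. In the other cases, (b) is clear from the construction, and by (b) it suffices to check (d) for $\alpha = |a|$.

\smallskip\noindent\emph{Successor step.}
Theorem~\ref{thm:low} uniformly gives some $Z_{a+1} \gg Z_a'$ with $Z_{a+1}' \leT Z_a''$. Let $\Scal_{a+1} \leq \Scal_a$ be given by Lemma~\ref{lem:jump}, applied to $\Scal_a$ with the oracles $Z_a$ and $P = Z_{a+1}$. Then (a) holds at $a+1$. If $H \in [\Scal_{a+1}/m]$, then $H \in [\Scal_a/m]$, so (c) at $a$ and Lemma~\ref{lem:jump} give
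$$
J_{a+1}(H \oplus Z) \leT (H \oplus Z_a)' \leT H \oplus Z_{a+1},
$$
uniformly in $a$ and $m$. This is (c). For (d), Lemma~\ref{lem:jump}(b) gives
$$
J_{a+1}(H \oplus Z) \leT (H \oplus Z_a)' \leT H \oplus Z_a' \leT H \oplus J_{a+1}(Z).
$$

\smallskip\noindent\emph{Limit step.}
Let $Z_a = J_a(Z)$. Uniformly in $j$, this set computes $Z_{a_j}'$, and $Z_{a_j}$ computes $\Scal_{a_0}, \dots, \Scal_{a_j}$. Lemma~\ref{lem:fusion} therefore yields a large $Z_a$-computable system $\Scal_a$, with cuts $n_j$, such that $\Scal_a/n_j \leq \Scal_{a_j}/n_j$. If $H \in [\Scal_a/m]$, then $H \in [\Scal_{a_j}/\max(m, n_j)]$ for every $j$. By (c) at $a_j$, the set $H \oplus Z_a$ computes $J_{a_j}(H \oplus Z)$ uniformly in $j$ and $m$. This proves (c), and also (d) since $Z_a = J_a(Z)$.
\end{proof}

\subsection{The hyperjump}

We now want to decide a statement $e \in \Ocal^{H \oplus Z}$ by refining the system. To do so within the reach of $\Ocal^Z$, we need a $\Sigma^1_1$ condition on systems which guarantees the negative outcome.

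Fix a large $Z$-computable system $\Scal$ with first cut $m$, a set $\sigma \subseteq [0,m)$ and an integer $e$. Write $T_H$ for $T_e^{H \oplus Z}$. A \emph{homomorphism} between trees is a map sending the root to the root, and immediate successors to immediate successors. A \emph{stem} of a system $\Tcal \leq \Scal$ is a finite set $\tau$ conforming to $\Tcal$ such that $\tau \uh m = \sigma$. When $\Tcal$ is large, every stem is an initial segment of a member of $[\sigma, \Tcal]$.

\begin{definition}
A large system $\Tcal \leq \Scal$ \emph{certifies} a tree $R$ if there are a set $Y$ and a Turing functional $\Gamma$ such that
\begin{itemize}
\item[(a)] for each $r \in R$, we have $\Gamma^{\tau \oplus Y}(r)\halts$ for all but finitely many stems $\tau$ of $\Tcal$;
\item[(b)] for each $H \in [\sigma, \Tcal]$, the map $r \mapsto \Gamma^{H \oplus Y}(r)$ is a homomorphism from $R$ to $T_H$.
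\end{itemize}
\end{definition}

Condition (a) is arithmetical, and makes the maps in (b) total. Given (a), any failure of (b) is witnessed by finitely many computations, and hence occurs already on a stem. Conversely, a failure on a stem gives a failure of (b). So the conjunction of (a) and (b) is arithmetical, and the relation ``$\Tcal$ certifies $T_i^Z$'' is $\Sigma^1_1(Z)$ in $\Tcal$ and $i$. Let
$$
\Ccal = \{ \Tcal : \Tcal \text{ certifies } T_i^Z \text{ for some } i \notin \Ocal^Z \}.
$$
This class is $\Sigma^1_1(Z)$, uniformly in $\sigma$, $e$ and an index of $\Scal$. Homomorphisms send paths to paths, so if $\Tcal \in \Ccal$, then $e \notin \Ocal^{H \oplus Z}$ for every $H \in [\sigma, \Tcal]$.

\begin{lemma}\label{lem:dichotomy}
If $\Ccal$ is empty, then there is a large system $\Tcal \leq \Scal$, hyperarithmetical in $Z$, such that $e \in \Ocal^{H \oplus Z}$ for every $H \in [\sigma, \Tcal]$.
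\end{lemma}

\begin{proof}
Suppose there is no such system. We show that for every $i \in \Ocal^Z$, some system certifies $R = T_i^Z$. The set of all $i$ such that $T_i^Z$ is certified by some system is $\Sigma^1_1(Z)$. By (H1), it must then contain some $i \notin \Ocal^Z$, so $\Ccal$ is non-empty.

Fix $i \in \Ocal^Z$. As $R$ is well-founded, for each $H$ there is a unique relation $E_H \subseteq R \times \omega^{<\omega}$ satisfying the following equivalence: $E_H(r,t)$ holds iff $t \in T_H$ and, for every immediate successor $r'$ of $r$ in $R$, there is an immediate successor $t'$ of $t$ with $E_H(r',t')$. By uniqueness, this relation is $\Delta^1_1(Z)$ in $H$, $r$ and $t$. Let $v_H \in \{0,1\}$ be its truth value at the pair of roots. If $v_H = 1$, then $E_H$ computes a homomorphism from $R$ to $T_H$, by choosing least suitable successors. If $v_H = 0$, then $T_H$ is well-founded, since by induction on $r$, $E_H(r,t)$ holds for every node $t$ lying on a path through $T_H$.

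By (H2), there is some $a \in \Ocal^Z$ such that $E_H$ is computable from $J_a(H \oplus Z)$ uniformly in $H$. Take $\Scal_a$ and $Y = Z_a$ from Lemma~\ref{lem:tower}, and a cut $n > m$ with $\Scal_a/n \leq \Scal/n$. Let $\Ucal \leq \Scal$ consist of the interval $[m,n)$, without blocks, followed by $\Scal_a/n$. By Lemma~\ref{lem:tower}(c), there is a functional $\Gamma$ such that, for every $H \in [\Ucal]$:
\begin{itemize}
\item $\Gamma^{H \oplus Y}$ is defined on $R$ and on one further input $\ast$, and $\Gamma^{H \oplus Y}(\ast) = v_H$;
\item if $v_H = 1$, then $\Gamma^{H \oplus Y}$ is a homomorphism from $R$ to $T_H$.
\end{itemize}

Apply Lemma~\ref{lem:jump} to $\Ucal$ with the oracles $Y$ and $P = Y''$, and call the result $\Tcal_0$. For $x \in R \cup \{\ast\}$, let $e_x$ be an index such that $\Phi_{e_x}^X(e_x)$ simulates $\Gamma^X(x)$ for every $X$. Let $\tau$ be a stem of $\Tcal_0$ whose last block lies in the $s$th interval, with $s \geq e_x$. Extend $\tau$ by later blocks to some $H \in [\sigma, \Tcal_0]$. Then $e_x \in (H \oplus Y)'$, so $\Gamma^{\tau \oplus Y}(x)\halts$ by Lemma~\ref{lem:jump}(a). Thus, for each $x$, this convergence holds for all but finitely many stems.

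In particular, $\Gamma^{(\sigma \cup \rho) \oplus Y}(\ast)\halts$ for all but finitely many blocks $\rho$ of $\Tcal_0$. By Lemma~\ref{lem:partition}(a), there is some $v < 2$ such that the blocks giving the value $v$ form a large system $\Tcal \leq \Tcal_0$. This system is arithmetical in $Y$, hence hyperarithmetical in $Z$. Considering the first block of $H$, we see that $v_H = v$ for every $H \in [\sigma, \Tcal]$. If $v = 0$, then $e \in \Ocal^{H \oplus Z}$ for all such $H$, contrary to our assumption. So $v = 1$, and $Y$ and $\Gamma$ witness that $\Tcal$ certifies $R$.
\end{proof}

\begin{lemma}\label{lem:hyperjump}
Let $\Scal$ be a large $Z$-computable system. There is a large $\Ocal^Z$-computable system $\Tcal \leq \Scal$ such that $\Ocal^{H \oplus Z} \leT H \oplus \Ocal^Z$ for every $H$ following $\Tcal$.
\end{lemma}

\begin{proof}
A \emph{condition} is a pair $(Y, \Ucal)$, where $Y$ computes $Z$ and the large system $\Ucal$, and $\Ocal^Y \leT \Ocal^Z$. It is given by indices for these three reductions.

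Let $(Y, \Ucal)$ be a condition whose system has first cut $m$, and let $\sigma \subseteq [0,m)$ and $e \in \omega$. We claim that $\Ocal^Z$ uniformly finds a condition $(Y_1, \Ucal_1)$ with $\Ucal_1 \leq \Ucal$, such that ``$e \in \Ocal^{H \oplus Z}$'' has the same truth value for all $H \in [\sigma, \Ucal_1]$, and also finds this value.

Compute an $e'$ such that $e \in \Ocal^{H \oplus Z}$ iff $e' \in \Ocal^{H \oplus Y}$, for every $H$. Form the class $\Ccal$ for $Y$, $\Ucal$, $\sigma$ and $e'$, and ask $\Ocal^Y$ whether it is empty. If it is not, Theorem~\ref{thm:gandy} gives some $\Ucal_1 \in \Ccal$ together with an index for $\Ocal^{Y \oplus \Ucal_1}$, and the truth value is ``false''. If it is empty, search for $a \in \Ocal^Y$ and $j$ such that $\Phi_j^{J_a(Y)}$ is a large system $\Ucal_1 \leq \Ucal$ with $e' \in \Ocal^{H \oplus Y}$ for every $H \in [\sigma, \Ucal_1]$. This property of $a$ and $j$ is $\Pi^1_1(Y)$, so $\Ocal^Y$ can carry out the search, which succeeds by Lemma~\ref{lem:dichotomy}. The truth value is then ``true'', and Theorem~\ref{thm:gandy}, applied to the $\Sigma^1_1(Y)$ class $\{\Ucal_1\}$, gives an index for $\Ocal^{Y \oplus \Ucal_1}$. In both cases, let $Y_1 = Y \oplus \Ucal_1$. This proves the claim.

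We now build $\Tcal$, starting from the condition $(Z, \Scal)$. At stage $s$, let $m_s$ be the first cut of the current system. Apply the claim in turn to each pair $(\sigma, e)$ with $\sigma \subseteq [0, m_s)$ and $e \leq s$, and record the truth values. Let $\Ucal^s$ be the resulting system. Choose a cut $m_{s+1}$ of $\Ucal^s$ such that $[m_s, m_{s+1})$ includes an interval whose family is $(s+1)$-large. Let this be the family of $\Tcal$ on $[m_s, m_{s+1})$, and continue with $\Ucal^s/m_{s+1}$.

The system $\Tcal$ is large and $\Ocal^Z$-computable, and $\Tcal/m_s \leq \Ucal^s \leq \Scal/m_s$ for every $s$. Suppose $H \in [\Tcal/m_r]$. For $s = \max(r,e)$, we have $H \in [H \uh m_s, \Ucal^s]$. So the value recorded for $(H \uh m_s, e)$ at stage $s$ tells whether $e \in \Ocal^{H \oplus Z}$.
\end{proof}

\section{Applications}

We now combine these refinements to prove Theorem~\ref{thm:main}.

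\subsection{All the jumps at once}

The additional oracle $G$ in the next theorem will be used for cone avoidance.

\begin{theorem}\label{thm:all}
Let $\Scal$ be a large $Z$-computable system, and let $G \geq_T Z$ satisfy $\Ocal^G \leT \Ocal^Z$. There is a large $\Ocal^Z$-computable system $\Tcal \leq^* \Scal$ such that every $H$ following $\Tcal$ satisfies
$$
(H \oplus Z)^{(\alpha)} \eqT H \oplus Z^{(\alpha)} \text{ for all } \alpha < \omega_1^Z,
\qquad
\Ocal^{H \oplus Z} \eqT \Ocal^{H \oplus G} \eqT H \oplus \Ocal^Z.
$$
\end{theorem}

\begin{proof}
Take the systems $\Scal_a$ from Lemma~\ref{lem:tower} and the set $\pi$ from (H3). Consider the class of large systems $\Ucal$ such that $\Ucal \leq^* \Scal_a$ for every $a \in \pi$. It is $\Sigma^1_1(Z)$, because $\pi$ is $\Pi^1_1(Z)$ and $\Scal_a$ is $\Delta^1_1(Z)$ uniformly in $a \in \pi$. It is non-empty, by Lemma~\ref{lem:fusion} applied along an increasing sequence cofinal in $\pi$. By Theorem~\ref{thm:gandy} relative to $G$, it has a member $\Ucal$ with $\Ocal^{G \oplus \Ucal} \leT \Ocal^Z$.

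Let $\Tcal \leq \Ucal$ be given by Lemma~\ref{lem:hyperjump} relative to $G \oplus \Ucal$. If $H$ follows $\Tcal$, then it follows $\Scal_a$ for every $a \in \pi$, and Lemma~\ref{lem:tower}(d) gives the first conclusion. The second follows from
$$
\Ocal^{H \oplus Z} \leT \Ocal^{H \oplus G} \leT \Ocal^{H \oplus G \oplus \Ucal} \leT H \oplus \Ocal^Z \leT \Ocal^{H \oplus Z}. \qedhere
$$
\end{proof}

\begin{corollary}\label{cor:hyperlow}
Every set $A$ has a solution $H$ with $\Ocal^H \leT A \oplus \Ocal$. In particular, every $A \leT \Ocal$ has a solution with $\Ocal^H \eqT \Ocal$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:all} to the trivial system, with $Z = G = \emptyset$. By Lemma~\ref{lem:partition}, one of $A$ and $\overline{A}$ includes infinitely many blocks of $\Tcal$. So $A \oplus \Ocal$ computes a solution $H \in [\Tcal]$, and $\Ocal^H \eqT H \oplus \Ocal \leT A \oplus \Ocal$.
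\end{proof}

Write $\Ocal_n^X$ for the $n$th hyperjump of $X$, with $\Ocal_0^X = X$, and $\Ocal_n$ for $\Ocal_n^\emptyset$.

\begin{corollary}\label{cor:iterated}
Every set has a solution $H$ such that $(\Ocal_n^H)^{(\alpha)} \eqT H \oplus (\Ocal_n)^{(\alpha)}$ for every $n$ and every $\alpha < \omega_1^{\Ocal_n}$.
\end{corollary}

\begin{proof}
Let $\Tcal_0$ be the trivial system. Obtain an $\Ocal_{n+1}$-computable $\Tcal_{n+1} \leq^* \Tcal_n$ from Theorem~\ref{thm:all}, with $Z = G = \Ocal_n$. By Lemmas~\ref{lem:fusion} and~\ref{lem:partition}, some solution $H$ follows every $\Tcal_n$. By induction, $\Ocal_n^H \eqT H \oplus \Ocal_n$, and the conclusion follows from the choice of $\Tcal_{n+1}$.
\end{proof}

\subsection{Cone avoidance}

Cone avoidance follows from jump control by a familiar use of the join theorems:
\begin{equation}\tag{$**$}\label{eq:join}
\text{if } G' \leT B \oplus G \text{ and } (H \oplus G)' \leT H \oplus G', \text{ then } B \not\leT H \oplus G.
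\end{equation}
Indeed, $H \oplus G$ would otherwise compute its own jump. When $B$ is hyperarithmetical, $G$ must be chosen so that it does not disturb the control of the other jumps.

\begin{lemma}\label{lem:level}
Let $\Scal$ be a large $Z$-computable system. Suppose that $\beta < \omega_1^Z$ is least such that $B \leT Z^{(\beta)}$, and that $\beta > 0$. There are a set $G$ and a large $G$-computable system $\Ucal \leq^* \Scal$ such that
\begin{itemize}
\item[(a)] $G$ computes $Z^{(\alpha)}$ for every $\alpha < \beta$, and $G' \eqT B \oplus G \eqT Z^{(\beta)}$;
\item[(b)] every $H$ following $\Ucal$ satisfies $(H \oplus Z)^{(\alpha)} \eqT H \oplus Z^{(\alpha)}$ for all $\alpha < \beta$, and $(H \oplus Z)^{(\beta)} \leT (H \oplus G)'$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the objects of Lemma~\ref{lem:tower}.

\smallskip\noindent\emph{Case 1: $\beta = \gamma + 1$.}
By Theorem~\ref{thm:pr}, there is some $G_0 \geq_T Z^{(\gamma)}$ with $G_0' \eqT B \oplus G_0 \eqT Z^{(\beta)}$. Choose $G \gg G_0$ with $G' \eqT G_0'$. Then (a) holds. If $\gamma$ is zero or a limit, let $\Ucal = \Scal_a$, where $|a| = \gamma$. If $\gamma = |b| + 1$, then $G \gg Z_b'$. In this case, obtain $\Ucal$ from Lemma~\ref{lem:jump}, applied to $\Scal_b$ with the oracles $Z_b$ and $P = G$. As in Lemma~\ref{lem:tower}(d), every $H$ following $\Ucal$ satisfies $(H \oplus Z)^{(\alpha)} \eqT H \oplus Z^{(\alpha)}$ for all $\alpha \leq \gamma$. In particular $(H \oplus Z)^{(\gamma)} \leT H \oplus G$, and (b) follows.

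\smallskip\noindent\emph{Case 2: $\beta$ is a limit.}
Fix $a$ with $|a| = \beta$, and write $Y_j = Z_{a_j}$ and $\Scal^j = \Scal_{a_j}$. The set $Y_j$ computes $Y_i$ and $\Scal^i$ for $i \leq j$, and does not compute $B$. The set $Z^{(\beta)}$ computes indices for these reductions and the sets $Y_j'$, uniformly in $j$. We merge the fusion of the $\Scal^j$ with the Kleene--Post--Spector construction of an upper bound for the $Y_j$.

Call a cut $n$ of $\Scal^j$ \emph{$j$-good} if it is a cut of $\Scal^i$ and $\Scal^j/n \leq \Scal^i/n$, for every $i \leq j$. Almost every cut of $\Scal^j$ is $j$-good. We build an infinite sequence $g$ of entries $(n_t, F_t, u_t)$, where $n_t$ is an integer, $F_t$ is a finite family of finite sets, and $u_t$ is a finite list of binary strings. For $t \geq 1$, the $t$th entry is \emph{$j$-correct} if
\begin{itemize}
\item $n_t > n_{t-1}$ is a cut of $\Scal^j$;
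\item the members of $F_t$ are non-empty subsets of $[n_{t-1}, n_t)$ conforming to $\Scal^j$;
\item the list $u_t$ begins with the first $t$ bits of $Y_0$, then those of $Y_1$, and so on up to $Y_j$.
\end{itemize}
This property is $Y_j$-computable. If $n_{t-1}$ is $j$-good, then a $j$-correct $t$th entry is $i$-correct for every $i \leq j$.

At stage $j$, we have a finite sequence $p_j$ whose last entry has a $j$-good first coordinate $\ell_j$. Start with any one-entry sequence $p_0$ of this kind. During stage $j$, only extensions by $j$-correct entries are allowed, and we take three steps.
\begin{enumerate}
\item If some allowed extension $q$ has $\Phi_j^q(j)\halts$, pass to one.
\item If two allowed extensions $q_0, q_1$ of the current sequence have $\Phi_j^{q_0}(x)\halts \neq \Phi_j^{q_1}(x)\halts$ for some $x$, pass to one whose value differs from $B(x)$.
\item Append a $j$-correct entry whose family is $(j+1)$-large and whose first coordinate is $(j+1)$-good. This is possible since $\Scal^j$ is large. Call the result $p_{j+1}$.
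\end{enumerate}
The construction is $Z^{(\beta)}$-computable, and all the entries of $g = \bigcup_j p_j$ after $p_j$ are $j$-correct. So $g$ computes each $Y_j$, and $g' \leT Z^{(\beta)}$ by step (1). Suppose $\Phi_j^g = B$. Then no pair was found in step (2) of stage $j$, and $Y_j$ computes $B(x)$ by searching for any allowed extension of the sequence obtained in step (1) on which $\Phi_j(x)$ converges. This is impossible, so $B \not\leT g$. Theorem~\ref{thm:pr} now gives some $G \geq_T g$ satisfying (a).

Let $\Ucal$ have cuts $n_t$, with the family $F_t$ on $[n_{t-1}, n_t)$. This system is $g$-computable and large, and $\Ucal/\ell_j \leq \Scal^j/\ell_j$ for every $j$. If $H$ follows $\Ucal$, the first part of (b) holds by Lemma~\ref{lem:tower}(d). Since $j \mapsto \ell_j$ is $Z^{(\beta)}$-computable, the argument of the limit step of Lemma~\ref{lem:tower} gives $(H \oplus Z)^{(\beta)} \leT H \oplus Z^{(\beta)} \leT (H \oplus G)'$.
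\end{proof}

\begin{theorem}\label{thm:system}
Let $Z$ and $B$ be sets, and let $\Scal$ be a large $Z$-computable system. There is a large system $\Tcal \leq^* \Scal$ such that every $H$ following $\Tcal$ satisfies:
\begin{itemize}
\item[(a)] $(H \oplus Z)^{(\alpha)} \eqT H \oplus Z^{(\alpha)}$ for every $\alpha < \omega_1^Z$;
\item[(b)] $\Ocal^{H \oplus Z} \eqT H \oplus \Ocal^Z$;
\item[(c)] for every $\alpha < \omega_1^Z$, $B \leT (H \oplus Z)^{(\alpha)}$ only if $B \leT Z^{(\alpha)}$; and $B \leT \Ocal^{H \oplus Z}$ only if $B \leT \Ocal^Z$.
\end{itemize}
\end{theorem}

\begin{proof}
If $B \leT Z$, this is Theorem~\ref{thm:all}. Otherwise, we have three cases.

\smallskip\noindent\emph{Case 1: $B \leq_h Z$.}
Take $\beta$, $G$ and $\Ucal$ as in Lemma~\ref{lem:level}. Since $Z \leT G \leq_h Z$, we have $\omega_1^G = \omega_1^Z$ and $\Ocal^G \eqT \Ocal^Z$. Apply Theorem~\ref{thm:all} to $\Ucal$, with $G$ in the role of both oracles, and let $H$ follow the resulting system. Then (b) holds. Lemma~\ref{lem:level} gives (a) below $\beta$, and for $\delta < \omega_1^Z$,
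$$
(H \oplus Z)^{(\beta+\delta)} \leT (H \oplus G)^{(1+\delta)} \eqT H \oplus G^{(1+\delta)} \eqT H \oplus Z^{(\beta+\delta)}.
$$
By~\eqref{eq:join}, $B \not\leT H \oplus G$. As $(H \oplus Z)^{(\alpha)} \leT H \oplus G$ for every $\alpha < \beta$, this proves (c).

\smallskip\noindent\emph{Case 2: $B \not\leq_h Z$ and $B \leT \Ocal^Z$.}
By Theorem~\ref{thm:hpr}, there is some $G \geq_T Z$ with $\Ocal^G \eqT B \oplus G \eqT \Ocal^Z$. Apply Theorem~\ref{thm:all} with $Z$ and $G$, and let $H$ follow the resulting system. Then (a) and (b) hold. If $B \leq_h H \oplus Z$, then $\Ocal^{H \oplus G} \eqT H \oplus B \oplus G \leq_h H \oplus G$, which is impossible. This proves (c).

\smallskip\noindent\emph{Case 3: $B \not\leT \Ocal^Z$.}
Theorem~\ref{thm:all} gives an $\Ocal^Z$-computable system $\Tcal_0$ ensuring (a) and (b). By Theorem~\ref{thm:pr}, there is some $G \geq_T \Ocal^Z$ with $G' \eqT B \oplus G$. Let $\Tcal \leq \Tcal_0$ be given by Lemma~\ref{lem:jump}, with the oracles $G$ and $P = G''$. If $H$ follows $\Tcal$, then $B \not\leT H \oplus G$ by~\eqref{eq:join}. Since $\Ocal^{H \oplus Z} \leT H \oplus G$, this proves (c).
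\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:system} to the trivial system, with $Z = \emptyset$. By Lemma~\ref{lem:partition}(b), the set $A$ has a solution in $[\Tcal]$.
\end{proof}

Note that $\Tcal$ does not depend on $A$, and that the same proof applies to any finite number of colors.

\section{Ramsey's theorem for pairs}

To prove Theorem~\ref{thm:pairs}, we control the first jump with a system whose members are all homogeneous. We cannot tell in advance which color will succeed, so the construction of Lemma~\ref{lem:jump} is run for all the colors in parallel.

\begin{lemma}\label{lem:pairs}
Let $f : [\omega]^2 \to k$ be $Z$-computable, and let $P \gg Z'$. There is a large $P$-computable system $\Tcal$, with first cut $0$, such that every $H \in [\Tcal]$ is $f$-homogeneous and satisfies $(H \oplus Z)' \leT H \oplus Z'$.
\end{lemma}

\begin{proof}
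At stage $s$, we have an integer $m_s$ and an infinite set $X_s \subseteq [m_s, \infty)$ with a lowness index, starting from $m_0 = 0$ and $X_0 = \omega$. Define $Q_s$ as in Lemma~\ref{lem:jump}. For $i < k$ and $D \subseteq Q_s$, let $U_D^i$ be the family of non-empty finite sets $\rho \subseteq [m_s, \infty)$ such that all pairs from $\rho$ have color $i$, and $\Phi_e^{(\sigma \cup \rho) \oplus Z}(e)\halts$ for every $(\sigma, e) \in D$.

We update an infinite set $X$ with a lowness index, initially $X_s$, and collections $\Kcal^0, \dots, \Kcal^{k-1}$, initially empty. We maintain that if $D \in \Kcal^i$, then no member of $U_D^i$ is a subset of $X$. Since $U^i_\emptyset$ contains the singletons from $X$, we have $\emptyset \notin \Kcal^i$. Let $D^i$ be the first subset of $Q_s$ of greatest cardinality outside $\Kcal^i$. Ask $Z'$ the following $\Sigma^0_1(X \oplus Z)$ question: for every $c : \omega \to k \times (s+1)$, are there a pair $(i,j)$ and some $\rho \in U_{D^i}^i$ such that $\rho \subseteq X \cap c^{-1}(i,j)$?

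If not, take a counterexample $c$ from Theorem~\ref{thm:low}, and use $P$ to select $(i,j)$ such that $X \cap c^{-1}(i,j)$ is infinite. Replace $X$ by this set, add $D^i$ to $\Kcal^i$, and repeat. This can happen only finitely often.

When the answer is yes, find the least $m_{s+1} > m_s$ such that $\rho$ can always be taken below $m_{s+1}$. Put $D_s^i = D^i$. Partition the elements $y \geq m_{s+1}$ of $X$ according to the values $f(\{x,y\})$ for $x < m_{s+1}$, and use $P$ to select an infinite part $X_{s+1}$. For $x \in [m_s, m_{s+1})$, let $L(x)$ be the common value of $f(\{x,y\})$ for $y \in X_{s+1}$. Finally, let
$$
F_s^i = \{ \rho \in U_{D_s^i}^i : \rho \subseteq X \cap [m_s, m_{s+1}) \text{ and } L(x) = i \text{ for all } x \in \rho \}.
$$
This ends the stage.

Given $d : \omega \to s+1$, the positive answer for $c = (L,d)$ shows that $d$ is constant on a member of $\bigcup_i F_s^i$. So this union is $(s+1)$-large. By Lemma~\ref{lem:partition}(a), there is some $i$ such that the system $\Tcal$ with cuts $m_s$ and families $F_s^i$ is large. It is $P$-computable.

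Let $H \in [\Tcal]$. Two elements in the same block of $H$ form a pair of color $i$. If $x$ lies in a block from stage $s$ and $y$ in a later one, then $y \in X_{s+1}$, so $f(\{x,y\}) = L(x) = i$. Thus $H$ is homogeneous for color $i$. Moreover, $H \cap [m_s, \infty)$ is included in the final set $X$ of stage $s$. The maximality argument of Lemma~\ref{lem:jump}(a) therefore applies: if $H$ meets $[m_s, m_{s+1})$ and $e \leq s$, then $e \in (H \oplus Z)'$ iff $(H \uh m_s, e) \in D_s^i$.

It remains to recover the selections made by $P$. Each pair $(i',j)$ selected during stage $s$ is the $c$-color of the least $y \in H$ with $y \geq m_s$. The set $X_{s+1}$ is the part containing the least $y \in H$ with $y \geq m_{s+1}$. So $H \oplus Z'$ reproduces the construction, and computes $(H \oplus Z)'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We first choose two oracles. If $B$ is non-computable and $B \leT \emptyset'$, use Theorem~\ref{thm:pr} to choose $Z$ with $Z' \eqT B \oplus Z \eqT \emptyset'$. Otherwise, let $Z = \emptyset$. Next, choose $P \gg \emptyset'$ with $P' \eqT \emptyset''$, such that $B \leT P$ only if $B \leT \emptyset'$. If $B \leT \emptyset'$ or $B \not\leT \emptyset''$, any $P$ given by Theorem~\ref{thm:low} will do. In the remaining case, take $G \geq_T \emptyset'$ with $G' \eqT B \oplus G \eqT \emptyset''$, and $P \gg G$ with $P' \eqT G'$. Then $B \oplus P \eqT P'$, so $B \not\leT P$.

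Let $\Tcal$ be given by Lemma~\ref{lem:pairs} for $f$, $Z$ and $P$. Apply Theorem~\ref{thm:system} to $\Tcal$, relative to $P$, to obtain $\Tcal_1 \leq^* \Tcal$. Fix $m$ with $\Tcal_1/m \leq \Tcal/m$, and take $H \in [\Tcal_1/m]$ with no element below $m$. Then $H \in [\Tcal]$, so $H$ is homogeneous and
$$
H' \leT (H \oplus Z)' \leT H \oplus \emptyset' \leT H \oplus P.
$$
This gives (a) for $\alpha = 1$. For $1 \leq \delta < \wck$, we have $P^{(\delta)} \eqT \emptyset^{(1+\delta)}$, and hence
$$
H^{(1+\delta)} \leT (H \oplus P)^{(\delta)} \eqT H \oplus \emptyset^{(1+\delta)}.
$$
Similarly, $\Ocal^H \leT \Ocal^{H \oplus P} \eqT H \oplus \Ocal$. So (a) and (b) hold.

For (c), suppose $B \leT H^{(1+\delta)}$ with $\delta \geq 0$. Then $B \leT (H \oplus P)^{(\delta)}$, so $B \leT P^{(\delta)}$ by Theorem~\ref{thm:system}(c). It follows that $B \leT \emptyset^{(1+\delta)}$, using the choice of $P$ when $\delta = 0$. In the same way, $B \leT \Ocal^H$ implies $B \leT \Ocal^P \eqT \Ocal$. Finally, suppose $B \leT H$. Then $B \leT \emptyset'$ by the case $\delta = 0$. If $B$ were non-computable, the choice of $Z$ and~\eqref{eq:join} would give $B \not\leT H \oplus Z$. So $B$ is computable.
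\end{proof}

\begin{thebibliography}{99}

\bibitem{CJS}
P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman.
On the strength of Ramsey's theorem for pairs.
\emph{J. Symbolic Logic} 66 (2001), 1--55.

\bibitem{Dorais}
F.~G. Dorais.
A variant of Mathias forcing that preserves $\mathsf{ACA}_0$.
\emph{Arch. Math. Logic} 51 (2012), 751--780.

\bibitem{DHLS}
R.~Downey, D.~R. Hirschfeldt, S.~Lempp and R.~Solomon.
A $\Delta^0_2$ set with no infinite low subset in either it or its complement.
\emph{J. Symbolic Logic} 66 (2001), 1371--1381.

\bibitem{DJ}
D.~D. Dzhafarov and C.~G. Jockusch.
Ramsey's theorem and cone avoidance.
\emph{J. Symbolic Logic} 74 (2009), 557--578.

\bibitem{JanS}
H.~R. Jananthan and S.~G. Simpson.
Turing degrees of hyperjumps.
In \emph{Higher Recursion Theory and Set Theory}, Lecture Notes Series, Institute for Mathematical Sciences, National University of Singapore. arXiv:2101.08818.

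\bibitem{Jockusch}
C.~G. Jockusch.
Ramsey's theorem and recursion theory.
\emph{J. Symbolic Logic} 37 (1972), 268--280.

\bibitem{JS}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{LPM}
Q.~Le Hou\'erou, L.~Levy Patey and A.~Mimouni.
The reverse mathematics of the pigeonhole hierarchy.
arXiv:2407.01236, 2024.

\bibitem{Liu}
L.~Liu.
Generalized low solution of $\mathsf{RT}^1_k$ problem.
arXiv:1602.06232, 2016.

\bibitem{Macintyre}
J.~M. Macintyre.
Transfinite extensions of Friedberg's completeness criterion.
\emph{J. Symbolic Logic} 42 (1977), 1--10.

\bibitem{MP19}
B.~Monin and L.~Patey.
Pigeons do not jump high.
\emph{Adv. Math.} 352 (2019), 1066--1095.

\bibitem{MP21}
B.~Monin and L.~Patey.
The weakness of the pigeonhole principle under hyperarithmetical reductions.
\emph{J. Math. Log.} 21 (2021). arXiv:1905.08425.

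\bibitem{PR}
D.~B. Posner and R.~W. Robinson.
Degrees joining to $\mathbf{0}'$.
\emph{J. Symbolic Logic} 46 (1981), 714--722.

\bibitem{Sacks}
G.~E. Sacks.
\emph{Higher Recursion Theory}.
Springer, 1990.

\bibitem{Seetapun}
D.~Seetapun and T.~A. Slaman.
On the strength of Ramsey's theorem.
\emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem{Shelah}
S.~Shelah.
On cardinal invariants of the continuum.
In \emph{Axiomatic Set Theory}, Contemp. Math. 31, Amer. Math. Soc., 1984, 183--207.

\end{thebibliography}

\end{document}
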